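\documentclass[12pt]{amsart}

\numberwithin{equation}{section}
\newcommand\R{\mathbf R}
\newcommand\w{\wedge}
\newcommand\om{\omega}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\pr{\operatorname{pr}}

\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Theorem \ref{compact}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Dupin hypersurfaces]{Dupin hypersurfaces with four principal
curvatures: a short proof of the Cecil--Chi--Jensen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cecil, Chi and Jensen showed that a connected irreducible proper Dupin
hypersurface with four principal curvatures, of multiplicities
$m,m,1,1$, and with Lie curvature $-1$ is Lie equivalent to an
isoparametric hypersurface. We give a short proof that starts from the
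definitions and includes the case $m=1$. It also yields their theorem
on compact hypersurfaces with these multiplicities and constant Lie
curvature.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface of $\R^n$ or $S^n$ is \emph{proper Dupin} if it has the
same number $g$ of distinct principal curvatures at every point and
each of them is constant in its own principal directions. The basic
examples are the \emph{isoparametric} hypersurfaces of $S^n$, whose
principal curvatures are constant. Pinkall \cite{Pi} showed that Lie
sphere transformations preserve the proper Dupin property. He also
built local examples with arbitrary multiplicities out of tubes,
cylinders and hypersurfaces of revolution. Hypersurfaces that arise in
this way, up to local Lie equivalence, are called \emph{reducible}.

One would like to know when an irreducible, or a compact, proper Dupin
hypersurface is Lie equivalent to an isoparametric one. In the compact
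case $g$ is $1$, $2$, $3$, $4$ or $6$ by Thorbergsson \cite{Th}, and the
equivalence always holds for $g=2$ (Cecil and Ryan \cite{CR}) and $g=3$
(Miyaoka \cite{Mi1}). For $g=4$ there is an obstruction. The
cross-ratio $r$ of the principal curvatures, Miyaoka's \emph{Lie
curvature} \cite{Mi2}, has to be constant, and it is not constant in
the compact examples of Pinkall and Thorbergsson \cite{PT} and of
Miyaoka and Ozawa \cite{MO}. The surveys \cite{Ce2,Ce3} discuss the
conjecture that there is no other obstruction in the compact case.

Cecil and Jensen \cite{CJ} treated irreducible hypersurfaces with four
simple principal curvatures and constant $r$. Cecil, Chi and Jensen
\cite{CCJ} then obtained the following result.

\begin{introA}
Let $\lambda:M^{n-1}\to\Lambda^{2n-1}$ be a connected irreducible
proper Dupin hypersurface with four curvature spheres. If
$m_1=m_2\ge1$, $m_3=m_4=1$ and $r=-1$, then $\lambda$ is Lie equivalent
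to an isoparametric hypersurface of $S^n$.
\end{introA}

Their proof draws on the long system of identities
\cite[(3.36)--(3.65)]{CJ}, on the earlier theorem for $m_1=1$, and on
the analyticity of proper Dupin hypersurfaces \cite{CCJ2}. We quote none
of these.

Section~\ref{frames} sets up the moving frame. Its main invariant is a
symmetric trilinear form $F$ with four blocks, one for each triple of
curvature spheres. Sections~\ref{iso} and~\ref{red} deal with the case
in which two blocks vanish. A single sum of squares shows that $F$ is
then parallel; this replaces the longest case analysis of \cite{CCJ}.
The hypersurface turns out to be reducible or isoparametric according
as $F$ has a kernel or not. In Section~\ref{two} we show that two
blocks do vanish. The identities needed for this are the first two
Taylor coefficients of a rank condition on the shape operators of a
focal submanifold.

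The reducible alternative comes with a fixed null vector, and
Section~\ref{cpt} excludes such a vector on a compact hypersurface. We
therefore do not need the general irreducibility theorem for compact
hypersurfaces in \cite{CCJ}. Using, as that paper does, results of
Thorbergsson and Miyaoka to reduce to $r=-1$, we recover its second main
result.

\begin{introB}
A compact connected proper Dupin hypersurface immersed in $\R^n$ or
$S^n$, with four principal curvatures of multiplicities $m,m,1,1$ and
with constant Lie curvature, is Lie equivalent to an isoparametric
hypersurface of $S^n$.
\end{introB}

Several ingredients come from earlier work, although we prove what we
use. The frame and its invariants are those of \cite{CJ} in a symmetric
notation, and the identities of Lemmas~\ref{GC} and~\ref{ident} have
counterparts there. The descriptions of reducible and of isoparametric
hypersurfaces by fixed subspaces are due to Pinkall \cite{Pi} and Cecil
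\cite{Ce1}. The plan of finding these subspaces after proving that a
certain $1$-form is closed is that of \cite{CCJ}, which also uses the
irreducibility of a sum of squares. Proposition~\ref{par} is close to
the commutation argument of Cecil and Chern \cite{CC} for $g=3$. Shape
operators of focal submanifolds are a classical tool in the
isoparametric case \cite{Mu}, and continuation along curvature leaves is
an idea of Pinkall developed in \cite{CCJ2}.

\section{Lie frames and focal submanifolds}\label{frames}

We recall the basic notions from \cite{Ce1,Pi}. Let $V=\R^{n+3}$ carry
the inner product with signs $(-,+,\dots,+,-)$, and let $\Lambda^{2n-1}$
be the manifold of totally null $2$-planes in $V$. Lie sphere
transformations are the maps induced by $O(n+1,2)$. A \emph{Legendre
submanifold} is a smooth immersion $\lambda:M^{n-1}\to\Lambda^{2n-1}$,
$p\mapsto L_p$, such that $\la d\xi,\xi'\ra=0$ for all sections
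$\xi,\xi'$ of $L$. A line $[K]\subset L_p$ is a \emph{curvature sphere}
if its \emph{principal space} $\{X:dK(X)\in L_p\}$ is not zero, where
$K$ is extended to any section of $L$. The tangent space is the direct
sum of the principal spaces. For a hypersurface $f:M\to S^n$ with unit
normal $\nu$, the plane $L$ is spanned by $(1,f,0)$ and $(0,\nu,1)$, and
a principal curvature $\kappa$ gives the curvature sphere
$[\kappa(1,f,0)+(0,\nu,1)]$.

Throughout, $M$ is connected and $\lambda$ is proper Dupin with four
curvature sphere maps $[K_1],\dots,[K_4]$. Thus the principal spaces
form smooth distributions $T_i$, of ranks $m_i$, and
$dK_i(T_i)\subset\R K_i$. In particular $T_i=\ker d[K_i]$ is integrable.
As in \cite{CCJ}, $\lambda$ is \emph{reducible} if some $K_i$ is
everywhere orthogonal to a fixed subspace of dimension at least two.

We also assume that the Lie curvature is constant. This means that there
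are pairwise independent vectors $a_1,\dots,a_4\in\R^2$ and, locally on
$M$, a smooth family of isomorphisms $Y:\R^2\to L$ such that we may take
$K_i=Y(a_i)$. One can choose
\begin{equation}\label{ai}
a_1=(1,0),\quad a_2=(0,1),\quad a_3=(1,1),\quad a_4=(r,1),
\end{equation}
and this defines $r$. Until Section~\ref{two}, the value of $r$ and the
numbering of the curvature spheres are arbitrary. We write
$[a,b]=\det(a,b)$ and $[ij]=[a_i,a_j]$.

Define a $1$-form $\om$ by $dK_i(X)=\om(X)K_i$ for $X\in T_i$. For such
$X$, the linear map $a\mapsto dY(a)(X)-\om(X)Y(a)$ kills $a_i$, so it
equals $[a,a_i]\,\iota(X)$ for a vector $\iota(X)\in L^\perp$. Since
$\lambda$ is an immersion and $L^\perp/L$ is positive definite,
$E_i=\iota(T_i)$ is positive definite of rank $m_i$. Differentiating the
Legendre condition gives $\la dK_i\w dK_j\ra=0$, which on
$T_i\times T_j$ says that $E_i\perp E_j$ for $i\ne j$. Put
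$E=E_1\oplus\dots\oplus E_4$. Then $E^\perp$ has signature $(2,2)$ and
$E^\perp\cap L^\perp=L$.

Choose an orthonormal frame $(e_x)$ of $E$ made up of frames
$(e_x)_{x\in I_i}$ of the $E_i$. An index $x\in I_i$ has \emph{type} $i$,
and $x\sim y$ means that $x$ and $y$ have the same type. Put $a_x=a_i$
for $x\in I_i$, and $[xy]=[a_x,a_y]$. Let $X_x=\iota^{-1}(e_x)$, with
dual coframe $(\theta^x)$. Then
\begin{gather}
dY(a)=\om\,Y(a)+\sum_x[a,a_x]\,\theta^xe_x,\label{dY}\\
de_x=\sum_y\om_{xy}e_y+\sigma_x,\qquad
\sigma_x=\sum_yh_{xy}\theta^y,\label{de}
\end{gather}
where $\om_{xy}=-\om_{yx}$ and $h_{xy}\in E^\perp$. Since $e_x\perp L$,
\begin{equation}\label{hY}
\la h_{xy},Y(a)\ra=[a_x,a]\,\delta_{xy}.
\end{equation}
The exterior derivative of \eqref{dY} has the components
\begin{gather}
[a,a_x](d\theta^x-\om\w\theta^x)=\sum_y[a,a_y]\,\om_{xy}\w\theta^y,
\label{S1}\\
d\om\;Y(a)=\sum_x[a,a_x]\,\theta^x\w\sigma_x,\label{S2}
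\end{gather}
and that of \eqref{de} gives the Gauss and Codazzi equations
\begin{gather}
d\om_{xy}=\sum_z\om_{xz}\w\om_{zy}-\la\sigma_x\w\sigma_y\ra,\label{S3}\\
(d\sigma_x)^\perp=\sum_u\om_{xu}\w\sigma_u,\label{S4}
\end{gather}
where $\perp$ denotes the component in $E^\perp$.

Take $a=a_x$ in \eqref{S1}. By Cartan's lemma,
\begin{equation}\label{F}
[xy]\,\om_{xy}=\sum_zF_{xyz}\theta^z
\end{equation}
with $F_{xyz}$ symmetric in $y,z$. The left side is symmetric in $x,y$.
So $F$ is totally symmetric, and it vanishes when two indices have the
same type. It thus consists of four \emph{blocks}
$F^{123},F^{124},F^{134},F^{234}$, according to the types of the indices.
We also regard $F$ and $h$ as multilinear forms on $E$. In all formulas
below, terms with a zero bracket in the denominator are to be omitted.

Let $\tau^z=d\theta^z-\om\w\theta^z-\sum_{u\sim z}\om_{zu}\w\theta^u$.
By \eqref{S1} and \eqref{F},
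\[
[a,a_z]\,\tau^z(X_u,X_v)
=F_{uvz}\Big(\frac{[a,a_v]}{[zv]}-\frac{[a,a_u]}{[zu]}\Big).
\]
This vanishes unless $u,v,z$ have three different types. Taking $a=a_u$
in that case, we find
\begin{equation}\label{tau}
\tau^z(X_u,X_v)=-\frac{[uv]}{[uz][vz]}\,F_{uvz}.
\end{equation}
On $(X_x,X_y)$, equation \eqref{S2} reads
$d\om(X_x,X_y)Y(a)=[a,a_x]h_{xy}-[a,a_y]h_{yx}$. Put $a=a_y$. If
$x\sim y$, we get $d\om(X_x,X_y)=0$ and then $h_{xy}=h_{yx}$. If
$x\not\sim y$, we get
\begin{equation}\label{c}
h_{xy}=c_{xy}Y(a_y),\qquad d\om(X_x,X_y)=-[xy]\,c_{xy},
\end{equation}
for functions $c_{xy}=c_{yx}$. So $c=0$ if and only if $d\om=0$, and in
that case $h$ is symmetric. Finally, put
\begin{align*}
DF_{xyz}=\sum_uF_{xyz,u}\theta^u
={}&dF_{xyz}+\om F_{xyz}-\sum_{u\sim x}\om_{xu}F_{uyz}\\
&-\sum_{u\sim y}\om_{yu}F_{xuz}-\sum_{u\sim z}\om_{zu}F_{xyu}.
\end{align*}

Multiplying $Y$ by a nowhere zero function $t$ leaves the $E_i$
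unchanged and replaces $F$, $DF$, $c$ by $F/t$, $DF/t$, $c/t^2$. Another
choice of the $a_i$ also leaves the $E_i$ unchanged and only rescales
each block of $F$.

\begin{lemma}\label{GC}
Let $x,y,v$ have three different types.
\begin{enumerate}
\item[(a)] $\displaystyle
\la h_{xx},h_{yy}\ra=2\sum_z\frac{F_{xyz}^2}{[xz][yz]}$.
\item[(b)] If $u\sim x$, then
\[
F_{xyv,u}=-[xy][xv]\,c_{yv}\delta_{xu}
+\sum_z\Big(\frac{[xv]F_{xyz}F_{uvz}}{[xz][vz]}
+\frac{[xy]F_{uyz}F_{xvz}}{[xz][yz]}\Big).
\]
\item[(c)] If $u$ has the fourth type, then $F_{xyv,u}=F_{xyu,v}$.
\item[(d)] On an open set where $c=0$,
\[
\sum_u\big([yv]F_{uyv}h_{xu}+[vx]F_{xuv}h_{yu}+[xy]F_{xyu}h_{vu}\big)=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating \eqref{F} and using \eqref{S3}, we obtain
\[
\sum_z(DF_{xyz}\w\theta^z+F_{xyz}\tau^z)
=[xy]\Big(\sum_{z\not\sim x,y}\om_{xz}\w\om_{zy}
-\la\sigma_x\w\sigma_y\ra\Big).
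\]
On an arbitrary pair $(X_u,X_v)$ this becomes
\begin{align*}
F_{xyv,u}-F_{xyu,v}
={}&[uv]\sum_z\frac{F_{xyz}F_{uvz}}{[uz][vz]}
+[xy]\sum_z\frac{F_{xvz}F_{yuz}-F_{xuz}F_{yvz}}{[xz][yz]}\\
&+[xy]\big(\la h_{xv},h_{yu}\ra-\la h_{xu},h_{yv}\ra\big).
\end{align*}
In view of \eqref{hY} and \eqref{c}, parts (b) and (c) are special cases,
and (a) is the case $(u,v)=(x,y)$. If $c=0$, then
$\sigma_v=\sum_{u\sim v}h_{vu}\theta^u$. Equation \eqref{S4} for
$\sigma_v$, evaluated on $(X_x,X_y)$, is then
\[
\sum_u\tau^u(X_x,X_y)\,h_{vu}
=\sum_u\frac{F_{xuv}}{[vy]}h_{yu}-\sum_u\frac{F_{uyv}}{[vx]}h_{xu}.
\]
With \eqref{tau}, this is (d).
\end{proof}

We next describe $\lambda$ along a curvature leaf.

\begin{lemma}\label{focal}
Let $S$ be a leaf of $T_i$, and let $p\in S$.
\begin{enumerate}
\item[(a)] The space
$H=(\R K_i+dK_i(TM))^\perp=E_i\oplus(E^\perp\cap K_i^\perp)$ is constant
along $S$. The totally null planes in $H$ containing $K_i$ form an
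$m_i$-sphere $\Sigma$, and $\lambda:S\to\Sigma$ is a local
diffeomorphism.
\item[(b)] After a rescaling of $Y$ that does not change it at $p$, there
is a linear family $(A_\xi)_{\xi\in H}$ of symmetric operators on a fixed
Euclidean space with the following property. For each $q\in S$ near $p$
there is an orthonormal basis in which
\begin{equation}\label{A}
(A_\xi)_{yv}=-\frac{\la\xi,de_y(X_v)\ra}{[iv]}\qquad(y,v\notin I_i),
\end{equation}
the right side being evaluated at $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $Y$ by $\la K_i,w\ra$, where $w$ is a fixed vector with
$\la K_i(p),w\ra=1$. Near $p$ we then have $K_i=k\circ\pi$, where $\pi$ is
the projection onto the local leaf space of $T_i$. By \eqref{dY},
$dK_i(X_y)\equiv[iy]e_y$ modulo $K_i$. Hence $k$ is a spacelike
immersion, the \emph{focal submanifold}, and the vectors $\pi_*X_y/[iy]$,
$y\notin I_i$, are orthonormal. The space $H$ depends only on $\pi(q)$.
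The quotient $H/\R K_i$ is Lorentzian of dimension $m_i+2$, and $\Sigma$
is its sphere of null lines. Since $\lambda$ immerses $S$ in $\Sigma$ and
the dimensions agree, (a) follows.

Let $-A_\xi$ be the shape operator of $k$ at $\pi(p)$ for the normal
vector $\xi$. Extend $\xi$ to a section of $H$ near $q$. Then
$\la d\xi,K_i\ra=0$ and $\la\xi,e_y\ra=0$, so
\[
[iy][iv](A_\xi)_{yv}=\la d\xi(X_v),dK_i(X_y)\ra
=-[iy]\la\xi,de_y(X_v)\ra.\qedhere
\]
\end{proof}

For $\xi=Y_q(b)$, the matrix \eqref{A} is diagonal by \eqref{hY}. Its
eigenvalues are
\begin{equation}\label{eig}
\rho_j=[b,a_j]/[ij],\quad\text{with multiplicity }m_j\qquad(j\ne i).
\end{equation}
In particular $A_{K_i}$ is the identity. A first consequence is that we
may work on any nonempty open subset of $M$.

\begin{lemma}\label{cont}
If $K_j$ is orthogonal to a fixed vector $w$ on a nonempty open set, then
it is orthogonal to $w$ on $M$.
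\end{lemma}

\begin{proof}
Give a leaf $S$ of $T_i$ the analytic structure pulled back from
$\Sigma$, and let $\xi$ be a local analytic section of $L$ over $S$,
independent of $K_i$. The three eigenvalues \eqref{eig} of $A_\xi$ are
distinct and have constant multiplicities, so they are analytic. Hence
$[K_j]=[\xi-\rho_jK_i]$ is analytic on $S$ for $j\ne i$, while $[K_i]$ is
constant.

Let $O$ be the interior of the set where $K_j\perp w$. Every leaf of
$T_i$ that meets $O$ lies in that set, and the union of these leaves is
open. So $O$ is a union of leaves of $T_i$, for each $i$. The points that
can be reached from a given point by moving along leaves of
$T_1,\dots,T_4$ form an open set, because the composed flows of the $X_x$
fill out a neighborhood. As $M$ is connected, $O=M$.
\end{proof}

Fixed subspaces will be found with the following test.

\begin{lemma}\label{const}
Over a connected open set, let $U$ be a smooth bundle of subspaces of $V$
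that is orthogonal to three of the $E_j$ and satisfies $U\cap L=0$. If
the derivatives of sections of $U$ lie in $U\oplus L$, then $U$ is
constant.
\end{lemma}

\begin{proof}
For a section $w$, write $dw\equiv Y(\phi)$ modulo $U$, where $\phi$ is an
$\R^2$-valued $1$-form. Let $y$ have one of the three types. Then
$\la dw,e_y\ra=0$ for every section $w$, and therefore $de_y\perp U$.
Differentiating again gives
$0=\la dw\w de_y\ra=[a_y,\phi]\w\theta^y$. Thus $[a_y,\phi(X_u)]=0$ for
$u\ne y$. For each $u$ this holds with two independent vectors $a_y$, so
$\phi=0$.
\end{proof}

\section{A criterion for being isoparametric}\label{iso}

In this section and the next, we assume that
\begin{equation}\label{star}
F^{134}=F^{234}=0
\end{equation}
on a nonempty open set.

\begin{proposition}\label{par}
There is a nonempty connected open set $O$ on which \eqref{star} holds,
$c=0$ and $DF=0$.
\end{proposition}

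\begin{proof}
If $F$ vanishes on the given set, then $c=0$ there by Lemma~\ref{GC}(b).
Otherwise we shrink the set, and exchange the types $3$ and $4$ if
necessary, so that $F^{123}$ has no zeros.

The quadratic terms in Lemma~\ref{GC}(b) are products of entries from two
different blocks. By \eqref{star}, they vanish unless $y$ and $v$ have the
types $3$ and $4$, in some order. Applied to the two vanishing blocks, (b)
therefore gives $c_{yv}=0$ for $y\in I_1\cup I_2$, $v\in I_3\cup I_4$. Now
let $x\in I_1$, $y\in I_2$ and $z\in I_3\cup I_4$. If $u$ has the fourth
type, then $F_{xzy,u}=F_{xzu,y}=0$ by (c). The other derivatives of
$F_{xyz}$ are given by (b), and we get
\begin{equation}\label{DF}
DF_{xyz}=-[xz][yz]\,c_{xy}\theta^z.
\end{equation}

In the following sums $x\in I_1$, $y\in I_2$, $z\in I_3$. Scale $Y$ so
that $\sum F_{xyz}^2=1$, and put $g_z=\sum_{x,y}c_{xy}F_{xyz}$. Then
\[
\om=\sum_{x,y,z}F_{xyz}\,DF_{xyz}=-[13][23]\sum_zg_z\theta^z.
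\]
Evaluating $d\om$ on $(X_x,X_y)$ by \eqref{c} and by \eqref{tau}, we find
\[
-[12]\,c_{xy}=[12]\sum_zg_zF_{xyz}.
\]
Multiply by $c_{xy}$ and sum. The result is
\[
\sum_{x,y}c_{xy}^2+\sum_zg_z^2=0.
\]
Hence $\om=0$. It follows that $c=0$, and $DF=0$ by \eqref{DF}.
\end{proof}

We work on $O$ until the end of Section~\ref{red}. Put
\[
N_i=\{e\in E_i:F(e,\cdot,\cdot)=0\}.
\]
The forms $\om_{xy}$ with $x\sim y$ define a metric connection on each
$E_i$. Since $DF=0$, parallel transport preserves $F$ up to a nonzero
factor. So $N_i$ is a parallel subbundle of $E_i$.

\begin{lemma}\label{plane}
At a point of $O$ where $F\ne0$, there are unit vectors $e,e'\in E$,
orthogonal to all the $N_i$, such that $h(e,e)$ and $h(e',e')$ span a
positive definite plane. If $F^{123}$ and $F^{124}$ are both nonzero, one
can take $e\in E_3$ and $e'\in E_4$.
\end{lemma}

\begin{proof}
Say $F^{123}\ne0$. Choose the frame so that $e_x\in E_1$, $e_y\in E_2$,
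$e_z\in E_3$ realize the maximum $s>0$ of $F^{123}$ on triples of unit
vectors. Then $F(\cdot,e_y,e_z)=s\la\cdot,e_x\ra$ on $E_1$, and likewise
in the other two arguments. In particular the three vectors are
orthogonal to the $N_i$. Put
\[
w_1=[23]h_{xx},\qquad w_2=[31]h_{yy},\qquad w_3=[12]h_{zz}.
\]
By Lemma~\ref{GC}(d) and (a),
\[
w_1+w_2+w_3=0,\qquad\la w_1,w_3\ra=\la w_2,w_3\ra=-2s^2.
\]
Hence $\la w_3,w_3\ra=4s^2>0$. If $F^{124}\ne0$, the same argument gives a
unit vector $e'\in E_4$ with $h(e',e')$ spacelike, and
$h(e',e')\perp h_{zz}$ by (a) and \eqref{star}. If $F^{124}=0$, then (a)
also gives $\la w_1,w_2\ra=-2s^2$. So
$\la w_1,w_1\ra=\la w_2,w_2\ra=4s^2$, and $w_1,w_2$ span a positive
definite plane.
\end{proof}

\begin{proposition}\label{isoprop}
Suppose that $m_1=m_2$, $I_3=\{\alpha\}$ and $I_4=\{\mu\}$. Suppose also
that at each point of $O$ the matrices $(F_{xy\alpha})$ and
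$(F_{xy\mu})$, with $x\in I_1$ and $y\in I_2$, are invertible and
proportional. Then $\lambda$ is Lie equivalent to an isoparametric
hypersurface of $S^n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{plane}, $h_{\alpha\alpha}$ and $h_{\mu\mu}$ span a positive
definite plane $\Pi\subset E^\perp$. After we cancel the factor of
proportionality, Lemma~\ref{GC}(d) with $v=\alpha$ and $v=\mu$ says that
\[
[2j]\sum_{u\in I_1}F_{uy\alpha}h_{xu}
+[j1]\sum_{u\in I_2}F_{xu\alpha}h_{yu}\in\Pi\qquad(j=3,4).
\]
Since $[23][41]-[31][24]=[12][34]\ne0$, both sums lie in $\Pi$. By
invertibility, all values of $h$ lie in $\Pi$.

Let $P$ be the orthogonal complement of $\Pi$ in $E^\perp$. It is a
negative definite plane, so $E^\perp=P\oplus L$. A section $w$ of $P$
satisfies $\la dw,e_x\ra=-\la w,\sigma_x\ra=0$ for every $x$. Thus $P$ is
constant, by Lemma~\ref{const}. The orthogonal projection $\pr:V\to P$ has
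a positive definite kernel, so it maps every $L_p$ isomorphically onto
$P$. By \eqref{dY}, $d(\pr K_i)=\om\,\pr K_i$ on $O$. Hence $\pr K_i$ spans
a fixed line $\ell_i\subset P$ on $O$. Lemma~\ref{cont}, applied to a
vector of $P$ orthogonal to $\ell_i$, shows that the same is true on $M$.

Move $P$ by a Lie sphere transformation to the plane $\{(s,0,t)\}$, in
such a way that no $\ell_i$ contains $(1,0,0)$. Then $L$ is spanned by
smooth sections $(1,f,0)$ and $(0,\nu,1)$, and the curvature spheres are
$[\kappa_i(1,f,0)+(0,\nu,1)]$ with constant $\kappa_i$. Since $[(1,f,0)]$
is never a curvature sphere, $f:M\to S^n$ is an immersion. Its principal
curvatures are the constants $\kappa_i$.
\end{proof}

\section{A criterion for reducibility}\label{red}

\begin{proposition}\label{redprop}
If some $N_i$ is nonzero on $O$, then one of the $K_j$ is orthogonal, on
all of $M$, to a fixed subspace that has dimension at least two and
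contains a nonzero null vector.
\end{proposition}

\begin{proof}
Adapt the frame to $N_i$, and let $e_x\in N_i$ and $e_y\perp N_i$. Then
$\om_{xy}=0$. For $y\in I_i$ this holds because $N_i$ is parallel, and for
$y\notin I_i$ it follows from \eqref{F}. So \eqref{S3} gives
\begin{equation}\label{split}
\la\sigma_x\w\sigma_y\ra=0.
\end{equation}
In particular $h_{xu}\perp h_{yy}$ for $u\in I_i$ and $y\notin I_i$. By
\eqref{hY}, no nonzero vector of $L$ is orthogonal to all these $h_{yy}$.
Also by \eqref{hY}, the vectors $h_{xu}$ with $u\ne x$, and
$h_{xx}-h_{x'x'}$ with $e_{x'}\in N_i$, lie in $L$. They therefore vanish.
Thus there is one vector field $\eta_i$ such that
\[
\sigma_x=\eta_i\,\theta^x\qquad\text{for all }e_x\in N_i.
\]
Now \eqref{split} reads $\theta^x\w\la\eta_i,\sigma_y\ra=0$. Since
$\sigma_y(X_x)=h_{xy}=0$, we conclude that
\begin{equation}\label{eta}
\la\eta_i,\sigma_y\ra=0\qquad\text{for all }e_y\perp N_i.
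\end{equation}

Let $U_i=N_i\oplus\R\eta_i$. By \eqref{hY},
$E^\perp\cap K_i^\perp=L\oplus\R\eta_i$, so $U_i\cap L=0$ and
$U_i\perp K_i$. The forms $de_x$ take values in $U_i$. The form $d\eta_i$
is orthogonal to $K_i$ by \eqref{dY}, and to every $e_y\perp N_i$ by
\eqref{eta}, so it takes values in $U_i\oplus L$. By Lemma~\ref{const},
$U_i$ is constant. By Lemma~\ref{cont}, it is orthogonal to $K_i$ on $M$.

It remains to find the null vector, and $U_i$ contains one unless $\eta_i$
is spacelike. If $F\ne0$, then by \eqref{eta} the vector $\eta_i$ is
orthogonal to the plane of Lemma~\ref{plane}. It is therefore timelike,
since $E^\perp$ has signature $(2,2)$. If $F=0$, the construction applies
to all four types. The vectors $\eta_1,\dots,\eta_4$ are then mutually
orthogonal by \eqref{eta}, so they cannot all be spacelike.
\end{proof}

\section{Two multiplicities equal to 1}\label{two}

In this section $r=-1$, $m_1=m_2=m$ and $m_3=m_4=1$. With the choice
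\eqref{ai},
\begin{equation}\label{br}
[12]=[13]=[14]=[24]=1,\qquad[23]=-1,\qquad[34]=2.
\end{equation}

\begin{lemma}\label{ident}
Let $\{i,j\}$ and $\{k,l\}$ be the pairs $\{1,2\}$ and $\{3,4\}$, in either
order, and let $x\in I_i$, $y\in I_j$. Then the number
\begin{equation}\label{quad}
\sum_z\frac{F_{xyz}^2}{[iz][jz]}
\end{equation}
does not depend on the unit vector $e_x\in E_i$, and
\begin{equation}\label{cubic}
\sum_{z\in I_k\cup I_l}[jz]\,c_{yz}F_{xyz}
=-2\sum_{z\in I_k,\,v\in I_l}F_{xyz}F_{xyv}F_{xzv}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{focal} to the leaf $S$ of $T_i$ through a point $p$.
Choose $Z\in E_p^\perp$ with $\la Z,Y(a)\ra=[a,a_i]$ for all $a$; then
$Z\in H$. By adding a multiple of $K_j$ we make $Z$ null. By then adding a
multiple of $K_i$, which keeps it null, we make $A_Z$ trace-free. At $p$,
formula \eqref{A} gives
\[
(A_{e_x})_{uv}=\frac{F_{xuv}}{[iu][iv]},\qquad
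(A_Z)_{uv}=c_{uv}\quad\text{if }u\not\sim v.
\]
So $A_{e_x}$ is trace-free, and so is $A_{K_j}$, by \eqref{eig} and
\eqref{br}. With all vectors taken at $p$, put
\[
\xi(t)=K_j+t\,e_x+\frac{t^2}{2[ij]}\,Z.
\]
This is a null vector of $H$. For small $t$, Lemma~\ref{focal}(a) shows
that $\xi(t)=Y_q(b)$ for some $q\in S$ near $p$ and some $b\ne0$. By
\eqref{eig}, the trace of $A_{Y_q(b)}$ is a nonzero linear function of $b$
that vanishes at $a_j$. As $A_{\xi(t)}$ is trace-free, $b$ is a multiple of
$a_j$. Hence $A_{\xi(t)}$ has rank $m_k+m_l$.

Split the indices into $I_j$ and $I_k\cup I_l$. Then
\[
A_{\xi(t)}=\begin{pmatrix}
t^2C&tG+t^2G'\\(tG+t^2G')^T&\Delta+tB+O(t^2)\end{pmatrix},
\]
where $C$ does not depend on $e_x$, the matrix $\Delta$ is diagonal, and
\[
\Delta_{zz}=\frac{[jz]}{[iz]},\quad
G_{yz}=\frac{F_{xyz}}{[ij][iz]},\quad
G'_{yz}=\frac{c_{yz}}{2[ij]},\quad
B_{zv}=\frac{F_{xzv}}{[iz][iv]}.
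\]
The lower right corner already has rank $m_k+m_l$, so its Schur complement
vanishes:
\[
C=(G+tG')\big(\Delta+tB+O(t^2)\big)^{-1}(G+tG')^T.
\]
Put $R=G\Delta^{-1}$, so that $R_{yz}=F_{xyz}/([ij][jz])$. The coefficients
of $1$ and of $t$ give
\[
C=RG^T,\qquad G'R^T+R\,{G'}^T=RBR^T.
\]
The $(y,y)$ entries of these equations are the two assertions, since
$[jz]=\pm1$ and $[ik][il][jk][jl]=-1$.
\end{proof}

\begin{proposition}\label{blocks}
Two of the four blocks of $F$ vanish on some nonempty open set. If
$m\ge2$, these can be taken to be $F^{123},F^{124}$ or $F^{134},F^{234}$,
and at each point the matrices $F^{123}$ and $F^{124}$ agree up to sign.
\end{proposition}

\begin{proof}
Suppose first that $m\ge2$, and write $I_3=\{\alpha\}$, $I_4=\{\mu\}$. For
$e\in E_1$ and $e'\in E_2$ put $\beta=F(e,e',e_\alpha)$ and
$\gamma=F(e,e',e_\mu)$. For fixed $e'$, the product
$(\gamma-\beta)(\gamma+\beta)$ is the same for all unit vectors $e$, by
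\eqref{quad}. Some unit vector annihilates the first factor, since
$m\ge2$. So the product is the zero polynomial in $(e,e')$, and
$\gamma=\pm\beta$.

For fixed $e'$, equation \eqref{cubic} says that the cubic form
$\beta\gamma\,F(e,e_\alpha,e_\mu)$ in $e$ is $|e|^2$ times a linear form.
This cubic is a product of real linear forms, while $|e|^2$ is irreducible
over $\R$. So the cubic vanishes. Hence $F^{134}=0$ wherever
$F^{123}\ne0$, and by symmetry $F^{234}=0$ there as well. This proves the
proposition for $m\ge2$.

Now let $m=1$, and identify the indices with their types. Put
$f_1=F_{234}$, $f_2=F_{134}$, $f_3=F_{124}$, $f_4=F_{123}$. For
$i=1,2,3,4$, equation \eqref{cubic} reads
\begin{align*}
-c_{23}f_4+c_{24}f_3&=-2f_2f_3f_4,\\
c_{13}f_4+c_{14}f_3&=-2f_1f_3f_4,\\
-c_{14}f_2-c_{24}f_1&=-2f_1f_2f_4,\\
-c_{13}f_2+c_{23}f_1&=-2f_1f_2f_3.
\end{align*}
Multiply the $i$th equation by $f_i$ and add. The left sides cancel, so
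$f_1f_2f_3f_4=0$, and some $f_i$ vanishes on a nonempty open set. The
renumberings that preserve the partition $\{1,2\},\{3,4\}$ preserve the
hypotheses, so we may assume it is $f_1$. On that set, Lemma~\ref{GC}(b)
with $u=x$ and $(x,y,v)=(4,2,3)$, $(3,2,4)$ gives
\[
2c_{23}=-3f_2f_3,\qquad 2c_{24}=3f_2f_4.
\]
The first of the four equations becomes $3f_2f_3f_4=-2f_2f_3f_4$. So a
second $f_i$ vanishes on a smaller nonempty open set.
\end{proof}

\begin{corollary}\label{alt}
Either $\lambda$ is Lie equivalent to an isoparametric hypersurface of
$S^n$, or some $K_j$ is everywhere orthogonal to a fixed subspace that has
dimension at least two and contains a nonzero null vector.
\end{corollary}

\begin{proof}
Any two blocks have two types in common. So, by Proposition~\ref{blocks},
condition \eqref{star} holds on a nonempty open set for a suitable
numbering, and Sections~\ref{iso} and~\ref{red} apply. If some $N_i$ is
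nonzero, Proposition~\ref{redprop} gives the second alternative.

Suppose that all the $N_i$ are zero. If $m=1$, then $F^{123}$ and $F^{124}$
are nonzero numbers, because $N_3=N_4=0$. If $m\ge2$, return to the
original numbering. The case $F^{123}=F^{124}=0$ is impossible, since $N_1$
would be the kernel of a single linear form on $E_1$. So \eqref{star} holds
in the original numbering. The matrices $F^{123}$ and $F^{124}$ agree up to
sign, and they are invertible because $N_1=0$. For every $m$, therefore,
Proposition~\ref{isoprop} gives the first alternative.
\end{proof}

\begin{theorem}\label{main}
Let $\lambda:M^{n-1}\to\Lambda^{2n-1}$ be a connected irreducible proper
Dupin hypersurface with four curvature spheres. If $m_1=m_2\ge1$,
$m_3=m_4=1$ and $r=-1$, then $\lambda$ is Lie equivalent to an
isoparametric hypersurface of $S^n$.
\end{theorem}

\begin{proof}
Irreducibility excludes the second alternative of Corollary~\ref{alt}.
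\end{proof}

\section{The compact case}\label{cpt}

Compactness excludes the same alternative.

\begin{lemma}\label{null}
If $M$ is compact, then no $K_i$ is everywhere orthogonal to a fixed
nonzero null vector.
\end{lemma}

\begin{proof}
Let $w$ be such a vector. Since $[K_i]$ is not constant, there is a leaf
$S$ of $T_i$ on which $[K_i]\ne[w]$. This leaf is a component of a level
set of a map of constant rank, so it is compact. The local diffeomorphism
$\lambda:S\to\Sigma$ of Lemma~\ref{focal} is therefore onto. Now $w\in H$,
so the plane spanned by $K_i$ and $w$ belongs to $\Sigma$. Hence
$w=Y_q(b)$ for some $q\in S$ and $b\ne0$.

For $y\notin I_i$ we have $\la w,e_y\ra=0$ identically, because $w$ is
orthogonal to $K_i$ and $dK_i$. Differentiating along $X_y$ at $q$ gives
$0=\la Y(b),h_{yy}\ra=[a_y,b]$. This holds for three types, so $b=0$, a
contradiction.
\end{proof}

To pass from constant $r$ to $r=-1$ we use two published results. Consider
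a compact connected proper Dupin hypersurface immersed in $S^n$, with
principal curvatures $\kappa_1<\kappa_2<\kappa_3<\kappa_4$.
\begin{enumerate}
\item[(i)] It is embedded, $\kappa_1$ and $\kappa_3$ have equal
multiplicities, and so do $\kappa_2$ and $\kappa_4$ (Thorbergsson
\cite{Th}; see also \cite{St,Ce2}).
\item[(ii)] If the cross-ratio
\[
\frac{(\kappa_1-\kappa_2)(\kappa_4-\kappa_3)}
{(\kappa_1-\kappa_3)(\kappa_4-\kappa_2)}
\]
is constant, then it equals $1/2$ (Miyaoka \cite[p.~252]{Mi2}).
\end{enumerate}

\begin{theorem}\label{compact}
A compact connected proper Dupin hypersurface immersed in $\R^n$ or $S^n$,
with four principal curvatures of multiplicities $m,m,1,1$ and with
constant Lie curvature, is Lie equivalent to an isoparametric hypersurface
of $S^n$.
\end{theorem}

\begin{proof}
By stereographic projection we may work in $S^n$. By (ii), the pairs
$\{\kappa_1,\kappa_3\}$ and $\{\kappa_2,\kappa_4\}$ separate each other
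harmonically. By (i), we can therefore number the curvature spheres so that
$m_1=m_2=m$, $m_3=m_4=1$ and $r=-1$. The theorem now follows from
Corollary~\ref{alt} and Lemma~\ref{null}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ce1}
Cecil, T.E.: Lie sphere geometry, 2nd edn. Universitext. Springer, New York
(2008)

\bibitem{Ce2}
Cecil, T.E.: Compact Dupin hypersurfaces. arXiv:2101.05316 (2021)

\bibitem{Ce3}
Cecil, T.E.: Taut and Dupin submanifolds (updated version).
arXiv:2609.12152 (2026)

\bibitem{CC}
Cecil, T.E., Chern, S.S.: Dupin submanifolds in Lie sphere geometry. In:
Lecture Notes in Math., vol.~1369, pp.~1--48. Springer, Berlin (1989).
Updated version, arXiv:2010.06429

\bibitem{CCJ}
Cecil, T.E., Chi, Q.S., Jensen, G.R.: Dupin hypersurfaces with four
principal curvatures, II. Geom. Dedicata \textbf{128}, 55--95 (2007).
arXiv:math/0512090

\bibitem{CCJ2}
Cecil, T.E., Chi, Q.S., Jensen, G.R.: On Kuiper's question whether taut
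submanifolds are algebraic. Pacific J. Math. \textbf{234} (2008).
arXiv:math/0512089

\bibitem{CJ}
Cecil, T.E., Jensen, G.R.: Dupin hypersurfaces with four principal
curvatures. Geom. Dedicata \textbf{79}, 1--49 (2000)

\bibitem{CR}
Cecil, T.E., Ryan, P.J.: Focal sets, taut embeddings and the cyclides of
Dupin. Math. Ann. \textbf{236}, 177--190 (1978)

\bibitem{Mi1}
Miyaoka, R.: Compact Dupin hypersurfaces with three principal curvatures.
Math. Z. \textbf{187}, 433--452 (1984)

\bibitem{Mi2}
Miyaoka, R.: Dupin hypersurfaces and a Lie invariant. Kodai Math. J.
\textbf{12}, 228--256 (1989)

\bibitem{MO}
Miyaoka, R., Ozawa, T.: Construction of taut embeddings and Cecil-Ryan
conjecture. In: Geometry of manifolds, Perspect. Math., vol.~8,
pp.~181--189. Academic Press, Boston (1989)

\bibitem{Mu}
M\"unzner, H.F.: Isoparametrische Hyperfl\"achen in Sph\"aren. Math. Ann.
\textbf{251}, 57--71 (1980)

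\bibitem{Pi}
Pinkall, U.: Dupin hypersurfaces. Math. Ann. \textbf{270}, 427--440 (1985)

\bibitem{PT}
Pinkall, U., Thorbergsson, G.: Deformations of Dupin hypersurfaces. Proc.
Amer. Math. Soc. \textbf{107}, 1037--1043 (1989)

\bibitem{St}
Stolz, S.: Multiplicities of Dupin hypersurfaces. Invent. Math.
\textbf{138}, 253--279 (1999)

\bibitem{Th}
Thorbergsson, G.: Dupin hypersurfaces. Bull. London Math. Soc. \textbf{15},
493--498 (1983)

\end{thebibliography}

\end{document}
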